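\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bH}{\mathbb{H}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\SR}{\mathcal{SR}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Riemann slice-domains of regularity over quaternions}
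\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Slice regular functions; Riemann domains; domains of holomorphy; quaternions; representation formula; Cartan--Thullen theorem}
\subjclass[2020]{Primary: 30G35; Secondary: 30B40, 32D05, 32D10, 32D26}

\begin{abstract}
We characterize the Riemann slice-domains over the quaternions which are domains of existence of slice regular functions. The criterion is expressed by linear relations among liftings of paths. We construct the envelope of slice regularity of an arbitrary Riemann slice-domain from these relations, and show that it is the domain of existence of a generic function. The representation formula of Dou and Ren follows with no rank hypothesis, in a form which we prove to be optimal. The main tool is an embedding theorem for Hausdorff sheaves of vector spaces on the complex plane.
\end{abstract}

\maketitle

\section{Introduction}

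Slice regular functions, introduced by Gentili and Struppa \cite{GS}, are the functions of a quaternionic variable which are holomorphic on every plane $\bC_I=\bR+\bR I$, where $I$ runs over the sphere $\bS$ of imaginary units. On an axially symmetric slice domain, the representation formula \cite{CGSS} expresses the values on one plane by the values on others. On other domains the formula holds only locally or under further hypotheses \cite{GeSt,GhSt}, and analytic continuation produces multivalued functions.

To handle such functions, Dou and Ren \cite{DR1} introduced Riemann slice-domains. Their main result \cite[Theorem 11.1]{DR1} concerns a slice-domain of regularity $\cG$, that is, the domain of existence of some slice regular function $f$. A path $\gamma$ in $\bC$ with $N$ parts has a copy $\gamma^K$ in $\bH$ for each $K\in\bS^N$, and a vector $\zeta(K)\in\bH^{2^N}$ is attached to $K$. Suppose that $2^N$ copies $\gamma^{J_k}$ lift to $\cG$, and that the matrix $\mathcal M(J)$ with rows $\zeta(J_k)$ is invertible, together with certain of its minors. Then every copy lifts, and
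\begin{equation}\label{eq-old}
f(\gamma^K_\cG(1))=\zeta(K)\mathcal M(J)^{-1}\big(f(\gamma^{J_k}_\cG(1))\big)_{k=1}^{2^N}.
\end{equation}
In \cite{DR2} the condition on the minors is removed, and \eqref{eq-old} is proved on every Riemann slice-domain to which the paths involved lift. The lifting property is called slice-symmetry there. Dou, Ren and Sabadini treated paths with one part in slice-open subsets of $\bH$ \cite{DRS1} and of slice-cones \cite{DRS2}.

These theorems give necessary conditions for a domain to be a domain of existence. The closest result in the converse direction is due to Dou, Jin, Ren and Sabadini \cite{DJRS}. They prove a Cartan--Thullen theorem for slice-open \emph{subsets} of $\bH$: such a set is a domain of existence if and only if it is $2$-path-symmetric, which is the above lifting property for $N=1$. We know of no earlier characterization for Riemann slice-domains. We give one here.

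The idea is to write the points of $\bH$ as $u^{-1}zu$ with $z\in\bC$ and $u\neq0$, as in the twistor description of slice regular functions \cite{GSS}. If $p$ is a point of a Riemann slice-domain $G$ over the real axis and $u_1+u_2+u_3=0$, then trivially $u_1f(p)+u_2f(p)+u_3f(p)=0$. This identity persists when the three copies of $p$ move along liftings of the paths $u_k^{-1}\gamma u_k$. Repeated motions and linear combinations generate a space $\cR(G)$ of formal sums of points, defined without reference to any function (see Definition \ref{df-rel}). We prove the following for every Riemann slice-domain $G$.

\begin{itemize}
\item The space $\cR(G)$ consists of \emph{all} finite linear identities between values of slice regular functions on $G$. The envelope of slice regularity of $G$ is obtained explicitly from $\cR(G)$, and it is the domain of existence of a generic function (see Theorem \ref{th-env}).
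\item $G$ is a slice-domain of regularity if and only if no relation identifies two points and, in every relation, the last term can follow any path which the other terms can follow. This is also equivalent to $G$ being its own envelope, and to a convexity condition (see Theorem \ref{th-main}, our main result).
\item The path $\gamma^K$ lifts to the envelope, and a representation formula holds, as soon as $\zeta(K)$ lies in the left linear span of the vectors $\zeta(J_k)$ of any number of liftable copies (see Theorem \ref{th-rep}). No larger set of $K$ has this property in general (see Proposition \ref{pr-sharp}).
\end{itemize}

The criterion of \cite{DJRS} does not carry over to Riemann slice-domains. Slice-symmetry is not sufficient, even when the functions separate points, and one cannot restrict our criterion to relations with a bounded number of terms (see Example \ref{ex-poly}).

The difficulty is to produce functions which satisfy the relations in $\cR(G)$ and no others. For this we show that a sheaf of complex vector spaces on $\bC$, with Hausdorff \'etal\'e space and stalks of countable dimension, embeds in the sheaf of holomorphic functions as a subsheaf closed under analytic continuation (see Theorem \ref{th-emb}). Classical results of this kind are the existence theorems of Behnke and Stein \cite{BS} for open Riemann surfaces and of R\"ohrl \cite{Ro} for finite-dimensional monodromy. Our proof follows the duality method of Malgrange \cite{Ma}; the new point is the control of supports in Lemmas \ref{le-max} and \ref{le-supp}. We also adapt the Poincar\'e--Volterra argument, the lemma of Cartan and Thullen \cite{CT}, and a perturbation argument from the theory of locally linearly dependent operators (see \cite{BrS}).

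\section{Riemann slice-domains over $\bH$}

In this section, we fix the notation and recall what we need from \cite{DR1}.

Fix orthogonal units $i,j\in\bS$ and identify $\bC$ with $\bC_i$. Then $\bH=\bC\oplus\bC j$ is a left complex vector space, and $jc=\bar cj$ for $c\in\bC$. Let $\pr:\bH\to\bC$ be the first coordinate. A map into $\bH$ is called holomorphic if both coordinates are. We write $\bH^*=\bH\setminus\{0\}$. A disc is an open disc $B(z,r)$ in $\bC$, and it is called rational if $z\in\bQ+i\bQ$ and $r\in\bQ$.

A subset of $\bH$ is open in the \emph{slice-topology} if it meets each $\bC_I$ in an open set. This topology is Hausdorff and locally path-connected, and it induces the usual topology on each $\bC_I$. A \emph{Riemann slice-domain} $\cG=(G,\pi,x_0)$ consists of a connected Hausdorff space $G$, a local homeomorphism $\pi:G\to\bH$ for the slice-topology, and a point $x_0\in G$. We put $G_\bR=\pi^{-1}(\bR)$. For $u\in\bH^*$ we set
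\[
I_u:=u^{-1}iu,\qquad G^u:=\pi^{-1}(\bC_{I_u}),\qquad \pi_u:G^u\to\bC,\quad p\mapsto u\pi(p)u^{-1}.
\]
Every $I\in\bS$ is of the form $I_u$, and $u^{-1}(x+yi)u=x+yI_u$. The map $\pi_u$ is a local homeomorphism, $\pi_{cu}=\pi_u$ for $c\in\bC\setminus\{0\}$, and $\pi_{ju}=\overline{\pi_u}$. A subset of $G$ is open if and only if it meets every $G^u$ in an open set. In particular, a nonempty set which meets every $G^u$ in an open and closed set is all of $G$. Sections are always understood to be continuous. A lifting of a path is determined by its initial point.

Since $u(\partial_x+I_u\partial_y)=(\partial_x+i\partial_y)u$, a function $f:G\to\bH$ is \emph{slice regular} if and only if $uf$ is holomorphic on $G^u$ in the coordinate $\pi_u$, for every $u\in\bH^*$. By the identity principle \cite[Section 4]{DR1}, the germ of such a function at a point is determined by its restriction to one slice through this point. A \emph{slice-compact} set is a finite union of compact subsets of slices $G^u$. We give the space $\SR(G)$ of slice regular functions the topology of uniform convergence on slice-compact sets.

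We write $\cG\prec\cG'=(G',\pi',x_0')$ if there is a continuous map $\varphi:G\to G'$ with $\pi'\circ\varphi=\pi$ and $\varphi(x_0)=x_0'$. Such a map is unique. Hence it is a homeomorphism if also $\cG'\prec\cG$.

\begin{defn}[{\cite[Section 8]{DR1}}]
Let $\mathscr F\subset\SR(G)$. We call $\cG'\succ\cG$ an $\mathscr F$-extension of $\cG$ if each $f\in\mathscr F$ equals $f'\circ\varphi$ for some $f'\in\SR(G')$. The $\mathscr F$-hull is the $\mathscr F$-extension which is largest with respect to $\prec$. For $\mathscr F=\SR(G)$ it is the envelope of slice regularity, and for $\mathscr F=\{f\}$ it is the slice-domain of existence of $f$. We call $\cG$ a slice-domain of regularity if it is the slice-domain of existence of some $f\in\SR(G)$.
\end{defn}

\section{Linear relations over Riemann slice-domains}

In this section, we attach to a Riemann slice-domain a sheaf on $\bC$ whose morphisms into the sheaf $\cO$ of holomorphic functions correspond to the slice regular functions.

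Let $\bH[G]$ be the left $\bH$-vector space with basis $G$. For $a=\sum u_pp\in\bH[G]$ and $f:G\to\bH$, put $\langle a,f\rangle:=\sum u_pf(p)$. A \emph{term over} $z\in\bC$ is an element $up$ with $u\in\bH^*$, $p\in G$ and $u\pi(p)=zu$; equivalently, $p\in G^u$ and $\pi_u(p)=z$. The finite sums of terms over $z$ form a complex subspace
\[
F_z=\Big\{\sum u_pp\in\bH[G]:\ u_p\pi(p)=zu_p\ \text{for all }p\Big\}.
\]
For each $I\in\bS$, the space $\bH$ is the direct sum of the complex lines $\{u:uI=iu\}$ and $\{u:uI=-iu\}$. It follows that
\[
\bH[G]=\bigoplus_{z\in\bC}F_z,\qquad jF_z=F_{\bar z}.
\]

Let $\gamma$ be a path in $\bC$ from $z$ to $w$. A term $up$ over $z$ \emph{can be transported along} $\gamma$ if $u^{-1}\gamma u$ has a lifting $p(t)$ in $G$ with $p(0)=p$. Its \emph{transport} is the term $up(1)$ over $w$.

\begin{defn}\label{df-rel}
Let $(\cR_z)_{z\in\bC}$ be the smallest family of complex subspaces $\cR_z\subset F_z$ with the following property.
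\begin{itemize}
\item[(T)] Let $u_1p_1,\dots,u_np_n$ be terms over $z$, where the $p_k$ need not be distinct, whose sum is in $\cR_z$. If all of them can be transported along a path from $z$ to $w$, then the sum of their transports is in $\cR_w$.
\end{itemize}
The elements of $\cR(G):=\bigoplus_z\cR_z$ are called the relations of $G$.
\end{defn}

The definition makes sense because $(F_z)$ satisfies (T), and (T) is preserved by intersections. The family $(j\cR_{\bar z})$ also satisfies (T). Hence $j\cR_z=\cR_{\bar z}$, and $\cR(G)$ is a left $\bH$-subspace. We put
\[
\cL_z:=F_z/\cR_z,\qquad M:=\bH[G]/\cR(G)=\bigoplus_{z\in\bC}\cL_z,
\]
and denote the class of $a\in\bH[G]$ by $[a]$.

An \emph{elementary section} over a disc $B$ is a map $z\mapsto\sum_k[u_k\sigma_k(z)]\in\cL_z$, where the sum is finite and $\sigma_k:B\to G^{u_k}$ is a section of $\pi_{u_k}$. Every element of $\cL_z$ is a value of an elementary section, and the elementary sections over $B$ form a complex vector space. By (T), an elementary section which vanishes at one point vanishes identically. So the elementary sections make $\cL=\bigsqcup_z\cL_z$ a sheaf of complex vector spaces on $\bC$ with Hausdorff \'etal\'e space. Multiplication by $j$ is a homeomorphism of $\cL$ which covers complex conjugation. We write $s|_z$ for the germ at $z$ of a section $s$. If $s$ is a section over $B$, then $s^*:z\mapsto j(s|_{\bar z})$ is a section over the conjugate disc $B^*$.

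\begin{prop}\label{pr-count}
Each stalk $\cL_z$ has at most countable dimension.
\end{prop}

\begin{proof}
We define increasing subspaces $A_n(B)\subset\cL(B)$ for rational discs $B$. Choose a section $[u_0\sigma_0]$ over a rational disc $B_0$. Let $A_0(B_0)$ be its span, and let $A_0(B)=0$ for $B\ne B_0$. Let $A_{n+1}(B)$ be spanned by the sections $s^*$ with $s\in A_n(B^*)$, and by the sections over $B$ which agree on $B\cap B'$ with an element of $A_n(B')$, for some rational disc $B'$ meeting $B$. Restriction to $B\cap B'$ is injective, so each $A_n(B)$ has at most countable dimension.

Let $A\subset\cL$ be the set of all germs of these sections. Each $A\cap\cL_z$ is a subspace of at most countable dimension, and $jA=A$. A section over a rational disc with one germ in $A$ has all its germs in $A$. Thus $A$ is open and closed in $\cL$.

Now $M':=\bigoplus_z(A\cap\cL_z)$ is a left $\bH$-subspace of $M$. For $p\in G^u$ we have $[p]\in M'$ if and only if $[up]\in A$. So the nonempty set $\{p:[p]\in M'\}$ meets every $G^u$ in an open and closed set. It is therefore $G$, and $M'=M$.
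\end{proof}

Let $\Hom(\cL,\cO)$ be the space of complex linear sheaf morphisms $\phi:\cL\to\cO$. We give it the topology of locally uniform convergence of $\phi(s)$, for all local sections $s$.

\begin{prop}\label{pr-iso}
Each $f\in\SR(G)$ annihilates $\cR(G)$, and there is a morphism $\Phi_f$ from $\cL$ to the sheaf of $\bH$-valued holomorphic functions such that
\[
\Phi_f\Big(\sum_k[u_k\sigma_k]\Big)=\sum_ku_k\,f\circ\sigma_k.
\]
The map $f\mapsto\phi_f:=\pr\circ\,\Phi_f$ is a topological isomorphism from $\SR(G)$ onto $\Hom(\cL,\cO)$, and $\phi_{fc}=c\phi_f$ for $c\in\bC$.
\end{prop}

\begin{proof}
For a sum $a=\sum u_kp_k$ of terms over $z$, let $\sigma_k$ be the local section of $\pi_{u_k}$ through $p_k$, and let $\Phi_f(a)$ be the germ at $z$ of $\sum u_kf\circ\sigma_k$. To see that this depends only on $a$, we may assume that all $p_k$ are equal and that $\sum u_k=0$. If $z\notin\bR$, the $u_k$ lie on one complex line, so the $\sigma_k$ agree near $z$. If $z\in\bR$, the $\sigma_k$ agree on the real axis near $z$. In both cases the holomorphic germ vanishes. By the identity theorem, the kernels of the maps $\Phi_f$ on the $F_z$ satisfy (T), so they contain $\cR_z$. As $\Phi_f(a)(z)=\langle a,f\rangle$, the first assertion follows.

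Conversely, let $\phi\in\Hom(\cL,\cO)$. Define a complex linear form $\lambda$ on $M$ by $\lambda(s)=\phi(s)(z)$ for $s\in\cL_z$. The map
\[
\widetilde\lambda(m):=\lambda(m)-\overline{\lambda(jm)}\,j
\]
is the unique left $\bH$-linear map $M\to\bH$ with $\pr\circ\widetilde\lambda=\lambda$. Put $f(p):=\widetilde\lambda([p])$. For a local section $\sigma$ of $\pi_u$ and $s=[u\sigma]$ we get
\begin{equation}\label{eq-inv}
uf(\sigma(z))=\phi(s)(z)-\overline{\phi(s^*)(\bar z)}\,j,
\end{equation}
which is holomorphic in $z$. So $f$ is the unique slice regular function with $\phi_f=\phi$. Continuity in both directions follows from \eqref{eq-inv} and the formula for $\Phi_f$. The last assertion holds because $\pr(qc)=c\pr(q)$.
\end{proof}

\section{Technical lemmas}\label{sc-tl}

In this section, we describe the measures which annihilate $\Hom(\cL,\cO)$. Here and in Section \ref{sc-emb}, $\cL$ is \emph{any} sheaf of complex vector spaces on $\bC$ whose \'etal\'e space is Hausdorff and whose stalks have at most countable dimension. Thus a section over a connected open set is determined by any one of its germs.

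For $s\in\cL_z$, let $\rho(s)\in(0,\infty]$ be the largest $r$ such that $s$ extends to a section over $B(z,r)$. We denote this extension by $s$ as well. We have
\begin{equation}\label{eq-rho}
\rho(s+s')\ge\min\{\rho(s),\rho(s')\},\qquad \rho(s|_w)\ge\rho(s)-|w-z|.
\end{equation}
In particular $\{s\in\cL_z:\rho(s)\ge r\}$ is a subspace. For a germ in $\cO$, $\rho$ denotes the radius of convergence.

\begin{lem}\label{le-sing}
Let $s\in\cL_z$ with $\rho(s)<\infty$. There is a point $a$ with $|a-z|=\rho(s)$ such that $\rho(s|_w)=|a-w|$ for all $w$ in the segment $[z,a)$.
\end{lem}

\begin{proof}
Otherwise, by \eqref{eq-rho}, each point $a$ of the circle is the center of a disc $B_a$ carrying a section which agrees with $s$ on $B_a\cap B(z,\rho(s))$. If two such discs meet, their intersection is connected and meets $B(z,\rho(s))$. So the sections glue, and $s$ extends to a larger disc, a contradiction.
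\end{proof}

Let $\mathcal D'$ be the sheaf of distributions on $\bC$. The operator $\dbar=\partial/\partial\bar z$ acts on the second factor of the sheaf $\cL\otimes_\bC\mathcal D'$. For a section $v$ of this sheaf, let $S_z(v)$ be the smallest subspace $S\subset\cL_z$ such that the germ of $v$ at $z$ lies in $S\otimes\mathcal D'_z$. It is finite-dimensional, and $S_z(\dbar v)\subset S_z(v)$.

Let $B$ be a disc and $V\subset\cL(B)$ a finite-dimensional subspace. We say that $v$ is \emph{$V$-valued on $B$} if $S_z(v)\subset V|_z$ for all $z\in B$. Since $V\to\cL_z$ is injective, $v$ is then an ordinary distribution on $B$ with values in $V$. Every $z$ is the center of a disc on which $v$ is $V$-valued with $V|_z=S_z(v)$.

\begin{lem}\label{le-par}
Suppose that $v$ is $V$-valued and $\dbar v$ is $W$-valued on a disc $B$. Then the space
$\{s\in\cL(B):s|_z\in S_z(v)+W|_z\}$
does not depend on $z\in B$.
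\end{lem}

\begin{proof}
We may assume $W\subset V$. By Weyl's lemma, the image of $v$ in $V/W$ is a holomorphic map on $B$. The space in question is the preimage in $V$ of the span of the values of this map near $z$. A linear form which vanishes on these values vanishes on all values.
\end{proof}

For $v$ with compact support, put
\[
\rho(v):=\inf\{\rho(s):z\in\bC,\ s\in S_z(v)\}.
\]

\begin{lem}\label{le-max}
Let $v$ have compact support. Then $v$ vanishes on the unbounded component of $\bC\setminus\supp\dbar v$, and $\rho(v)=\rho(\dbar v)$.
\end{lem}

\begin{proof}
By Lemma \ref{le-par} with $W=0$, the dimension of $S_z(v)$ is locally constant outside $\supp\dbar v$. This gives the first assertion.

Clearly $\rho(v)\le\rho(\dbar v)$. Suppose that $r:=\rho(v)<\rho(\dbar v)$. By \eqref{eq-rho}, the minimum of $\rho$ on $S_z(v)$ is attained on any basis, and it is a lower semicontinuous function of $z$, infinite outside a compact set. So $\rho(s)=r$ for some $z$ and some $s\in S_z(v)$. Let $a$ be as in Lemma \ref{le-sing}, and take $w\in(z,a)$ close to $z$. Then $\rho(s|_w)<r$. On the other hand, Lemma \ref{le-par}, applied on a small disc around $z$ with $W|_z=S_z(\dbar v)$, gives
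\[
s|_w=s'+s''|_w,\qquad s'\in S_w(v),\quad s''\in S_z(\dbar v).
\]
Here $\rho(s')\ge r$ and $\rho(s''|_w)\ge\rho(\dbar v)-|w-z|\ge r$. This contradicts \eqref{eq-rho}.
\end{proof}

Choosing a basis of $\cL(D)$ for each rational disc $D$, we obtain countably many discs $D_n$ and sections $e_n\in\cL(D_n)$ whose germs span all stalks. Let $X:=\bigsqcup_nD_n$, and let $C(X)$ be the separable Fr\'echet space of continuous functions on $X$. The map $\phi\mapsto(\phi(e_n))_n$ identifies
\[
\cE:=\Hom(\cL,\cO)
\]
with the closed subspace of all holomorphic $h=(h_n)\in C(X)$ such that
\begin{equation}\label{eq-comp}
\sum c_nh_n(z)=0\quad\text{whenever}\quad\sum c_ne_n|_z=0,
\end{equation}
for finite sums over indices with $z\in D_n$. Every section of $\cL$ is locally a combination of the $e_n$, so this identification is topological and $\cE$ is a Fr\'echet space. The dual of $C(X)$ consists of the complex measures $\mu=(\mu_n)$ with compact support. To such a measure we assign the compactly supported section
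\[
\Lambda\mu:=\sum_ne_n\otimes\mu_n\qquad\text{of }\cL\otimes\mathcal D'.
\]

\begin{lem}\label{le-supp}
Let $K\subset X$ be compact. There exist $\epsilon>0$, a closed disc $\Delta$, and a finite-dimensional subspace $V_B\subset\cL(B)$ for each disc $B$ of radius $\epsilon$, with the following properties.

(a). If $\supp\mu\subset K$, then $\rho(\Lambda\mu)\ge2\epsilon$.

(b). If moreover $v$ has compact support and $\dbar v=\Lambda\mu$, then $\supp v\subset\Delta$, and $v$ is $V_B$-valued on each disc $B$ of radius $\epsilon$.
\end{lem}

\begin{proof}
Only finitely many of the sets $K_n:=K\cap D_n$ are nonempty. Choose $\Delta$ containing all of them, and $\epsilon$ such that $B(z,2\epsilon)\subset D_n$ for $z\in K_n$. Then (a) holds. For a disc $B$ of radius $\epsilon$, let $W_B\subset\cL(B)$ be spanned by the $e_n$ such that $K_n$ meets $B$. Then $\Lambda\mu$ is $W_B$-valued on $B$.

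Let $v$ be as in (b). By Lemma \ref{le-max}, $\supp v\subset\Delta$ and $\rho(v)\ge2\epsilon$. So for each $z$ in the closure of $B$, all elements of $S_z(v)$ extend to $B$. By compactness, $v$ is valued on $B$ in a finite-dimensional subspace of $\cL(B)$, and Lemma \ref{le-par} applies. It remains to choose this subspace independently of $v$.

Take discs $B=B_0,B_1,\dots,B_m$ of radius $\epsilon$ with $B_m\cap\Delta=\varnothing$, and points $z_k\in B_k\cap B_{k+1}$. Put $V_m:=0$ and, by descending induction,
\[
V_k:=\{s\in\cL(B_k):\ s|_{z_k}\in V_{k+1}|_{z_k}+W_{B_k}|_{z_k}\}.
\]
These spaces are finite-dimensional and do not depend on $v$ or $\mu$. Suppose that $v$ is $V_{k+1}$-valued on $B_{k+1}$, as is the case for $k+1=m$. For $z\in B_k$, every element of $S_z(v)$ is the germ of some $s\in\cL(B_k)$. By Lemma \ref{le-par}, $s|_{z_k}\in S_{z_k}(v)+W_{B_k}|_{z_k}$, so $s\in V_k$. Hence $v$ is $V_k$-valued on $B_k$, and we can take $V_B:=V_0$.
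\end{proof}

We shall use the Krein--\v Smulian theorem \cite[Chapter IV, 6.4]{Sc}: a convex subset of the dual of a Fr\'echet space is weak* closed if it meets the polar of each neighborhood of $0$ in a weak* closed set. For a separable space these polars are weak* metrizable.

\begin{prop}\label{pr-dual}
If a compactly supported measure $\mu$ on $X$ annihilates $\cE$, then $\Lambda\mu=\dbar v$ for some $v$ with compact support.
\end{prop}

\begin{proof}
Let $\mathscr B$ be the space of all $\mu$ for which such a $v$ exists.

\textbf{1. The space $\mathscr B$ is weak* closed.} It suffices to consider a sequence $\mu^k\in\mathscr B$, supported in a fixed compact set $K$ and bounded in total variation, with weak* limit $\mu$. Write $\Lambda\mu^k=\dbar v^k$ with $v^k$ compactly supported, and take $\epsilon,\Delta,V_B$ from Lemma \ref{le-supp}. Choose discs $B_1,\dots,B_m$ of radius $\epsilon$ such that the concentric discs $B_l'$ of radius $\epsilon/2$ cover $\Delta$. Fix a norm on each $V_{B_l}$.

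On $B_l$, $v^k$ is a $V_{B_l}$-valued distribution and $\dbar v^k$ is a finite measure. So $v^k$ is the sum of the Cauchy transform of this measure and a holomorphic map, and it is locally integrable. Put
\[
\|v^k\|:=\sum_l\|v^k\|_{L^1(B_l')}.
\]
On a nonempty set $B_l\cap B_{l'}'$, $v^k$ takes its values in the intersection of $V_{B_l}$ and $V_{B_{l'}}$ inside $\cL(B_l\cap B_{l'})$, and there the two norms are equivalent. Since $v^k$ vanishes outside $\Delta$, we get $\|v^k\|_{L^1(B_l)}\le C\|v^k\|$ with $C$ independent of $k$.

Suppose first that $\|v^k\|$ is bounded along a subsequence. The Cauchy kernel is locally integrable, so the Cauchy transforms of a bounded family of measures on $B_l$ are relatively compact in $L^1(B_l)$. The holomorphic parts are then bounded in $L^1(B_l)$ and form a normal family. Hence a further subsequence converges in $L^1_{\mathrm{loc}}(B_l)$ for every $l$. The limits agree on overlaps and vanish outside $\Delta$. They define a compactly supported $v$ with $\dbar v=\Lambda\mu$, so $\mu\in\mathscr B$.

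If instead $\|v^k\|\to\infty$, the same argument applied to $v^k/\|v^k\|$ gives a compactly supported $v$ with $\|v\|=1$ and $\dbar v=0$. This contradicts Lemma \ref{le-max}.

\textbf{2. Every $h\in C(X)$ annihilated by $\mathscr B$ is in $\cE$.} For a test function $\chi$ on $D_n$, the measure on $D_n$ with density $\dbar\chi$ is in $\mathscr B$. So $h_n$ is holomorphic by Weyl's lemma. If $\sum c_ne_n|_z=0$, the measure $(c_n\delta_z)_n$ is in the kernel of $\Lambda$, hence in $\mathscr B$. This gives \eqref{eq-comp}.

By the Hahn--Banach theorem, these two steps prove the proposition.
\end{proof}

\section{An embedding theorem}\label{sc-emb}

In this section, we show that a generic element of $\cE$ identifies $\cL$ with a subsheaf of $\cO$ which is closed under analytic continuation.

\begin{lem}\label{le-thul}
(a). Let $z_1,\dots,z_n$ be distinct and $s_k\in\cL_{z_k}$. If $\sum_k\phi(s_k)(z_k)=0$ for all $\phi\in\cE$, then all $s_k$ vanish.

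(b). For each continuous seminorm $\|\cdot\|$ on $\cE$ there is $r>0$ with the following property. If $w\in\bC$, $s\in\cL_w$, and $|\phi(s)(w)|\le C\|\phi\|$ for some $C$ and all $\phi\in\cE$, then $\rho(s)\ge r$.
\end{lem}

\begin{proof}
For $s\in\cL_w$, the form $\phi\mapsto\phi(s)(w)$ is given by a combination $\nu$ of point masses on $X$ with $\Lambda\nu=s\otimes\delta_w$. We also note that
\begin{equation}\label{eq-test}
\text{if a distribution $T$ is supported at $w$ and $\dbar T=c\delta_w$, then $c=0$,}
\end{equation}
as one sees by testing with a function equal to $1$ near $w$.

(a). By Proposition \ref{pr-dual}, $\sum s_k\otimes\delta_{z_k}=\dbar v$ with $v$ compactly supported. By Lemma \ref{le-max}, $v$ is supported in $\{z_1,\dots,z_n\}$. Now apply \eqref{eq-test} to the coordinates of $v$ near each $z_k$.

(b). We may assume that $\|\cdot\|$ is the supremum norm over a compact set $K\subset X$. Put $r:=2\epsilon$, with $\epsilon$ from Lemma \ref{le-supp}. By the Hahn--Banach and Riesz theorems, the form $\phi\mapsto\phi(s)(w)$ is also given by a measure $\mu$ on $K$. By Proposition \ref{pr-dual},
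\[
\dbar v=s\otimes\delta_w-\Lambda\mu
\]
for a compactly supported $v$. Let $h(z):=z-w$. Then $\dbar(hv)=-\Lambda(h\mu)$, so $\rho(hv)\ge r$ by Lemmas \ref{le-max} and \ref{le-supp}.

Let $\lambda$ be a linear form on $\cL_w$ which vanishes on the subspace $\{\rho\ge r\}$. Applying $\lambda$ to the germ of $v$ at $w$, we get a germ of distribution $T$ with $hT=0$ and $\dbar T=\lambda(s)\delta_w$. By \eqref{eq-test}, $\lambda(s)=0$. Since $\lambda$ was arbitrary, $\rho(s)\ge r$.
\end{proof}

\begin{defn}
A morphism $\phi\in\cE$ is called faithful if it is injective on every stalk and $\rho(\phi(s))=\rho(s)$ for all $s\in\cL$.
\end{defn}

\begin{thm}\label{th-emb}
(Embedding Theorem) Let $\cL$ be a sheaf of complex vector spaces on $\bC$ with Hausdorff \'etal\'e space and stalks of at most countable dimension. Then the faithful morphisms contain a dense $G_\delta$ subset of the Fr\'echet space $\Hom(\cL,\cO)$.

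Moreover, if $\phi$ is faithful, $s\in\cL$, and $\phi(s)$ can be continued analytically along a path $\gamma$, then $\gamma$ has a lifting in $\cL$ starting at $s$.
\end{thm}

\begin{proof}
Fix $z\in\bQ+i\bQ$. By \eqref{eq-rho}, nonzero elements of $\cL_z$ with distinct values of $\rho$ are linearly independent. So there is a countable dense set of radii $r>0$ which are not values of $\rho$ on $\cL_z$. For each such $r$, let $A_r$ be a complement in $\cL_z$ of the subspace $\{\rho>r\}$, and put $Y_r:=\{g\in\cO_z:\rho(g)\ge r\}$. Then $\rho<r$ on $A_r\setminus\{0\}$. Let $(A,Y)$ be one of the pairs $(A_r,Y_r)$, or the pair $(\cL_z,0)$.

\textbf{1. For $s\in A\setminus\{0\}$, the image of $\{\phi(s):\phi\in\cE\}$ in $\cO_z/Y$ has infinite dimension.} This image is a module over the polynomial ring. If it had finite dimension, there would be a polynomial $P\ne0$ with $P\phi(s)\in Y$ for all $\phi$. For $Y=0$ this contradicts Lemma \ref{le-thul}(a). For $Y=Y_r$, the closed graph theorem shows that $\phi\mapsto P\phi(s)$ is continuous from $\cE$ to $\cO(B(z,r))$. Since $\rho(s)<r$, the supremum of $|P\phi(s)|$ over $B(z,\rho(s))$ is a continuous seminorm. By Lemma \ref{le-thul}(b), $\rho(s|_w)$ has a positive lower bound for $w\in B(z,\rho(s))$ with $P(w)\ne0$. This contradicts Lemma \ref{le-sing}.

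\textbf{2. Let $W\subset A$ have finite dimension. The map $T_\phi:W\to\cO_z/Y$ induced by $\phi$ is injective for a dense set of $\phi$.} Suppose $T_\phi s=0$ with $s\ne0$. Choose $s_1,\dots,s_m\in W$ whose images form a basis of $T_\phi W$. By Step 1, there is $\psi\in\cE$ with $T_\psi s\notin T_\phi W$. For small $t\neq0$, the vectors
\[
T_{\phi+t\psi}s_1,\ \dots,\ T_{\phi+t\psi}s_m,\quad T_{\phi+t\psi}s=tT_\psi s
\]
are independent. So an arbitrarily small perturbation raises the rank. We repeat this at most $\dim W$ times.

\textbf{3. A generic morphism is faithful.} Write $A$ as an increasing union of a sequence of finite-dimensional spaces $W$, each with a norm. If $Y=0$, consider the set of $\phi$ such that $\phi(s)=0$ for some unit vector $s\in W$. If $Y=Y_r$, consider for each positive integer $C$ the set of $\phi$ such that, for some unit vector $s\in W$,
\[
|\phi(s)^{(k)}(z)|\le C\,k!\,r^{-k},\qquad\forall\ k\ge0.
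\]
These sets are closed, because the unit sphere of $W$ is compact. They have no interior by Step 2. Letting $z$, $(A,Y)$, $W$ and $C$ vary, we get countably many of them. By Baire's theorem, the complement of their union is a dense $G_\delta$ set. Let $\phi$ belong to it.

Then $\phi$ is injective on $\cL_z$ for $z\in\bQ+i\bQ$. Let $s\in\cL_z$. We always have $\rho(\phi(s))\ge\rho(s)$. If the inequality were strict, we could choose one of our radii $r$ between the two sides and write $s=s'+s''$ with $s'\in A_r\setminus\{0\}$ and $\rho(s'')>r$. Then $\rho(\phi(s'))>r$, and Cauchy's estimates would put $\phi$ in one of the excluded sets.

For arbitrary $z$, the condition ``$s\ne0$ and $\phi(s)=0$'' passes from $s\in\cL_z$ to $s|_w$ for all $w$ near $z$. So does the condition $\rho(\phi(s))>\rho(s)$, by \eqref{eq-rho}. Taking $w\in\bQ+i\bQ$, we see that $\phi$ is faithful.

\textbf{4. Continuation.} The germs obtained by continuing $\phi(s)$ along $\gamma$ have radii of convergence at least some $\eta>0$. Divide $\gamma$ into finitely many arcs of diameter less than $\eta$. Since $\rho(s)\ge\eta$, the first arc lifts to $\cL$, and $\phi$ maps the lifting to the continuation of $\phi(s)$. We repeat this on each arc.
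\end{proof}

\section{Envelopes and slice-domains of regularity}

In this section, we prove the main result. We return to the sheaf $\cL$ and the space $M$ of a Riemann slice-domain $\cG=(G,\pi,x_0)$. By Proposition \ref{pr-count}, the results of Section \ref{sc-emb} apply to $\cL$.

The functions $1$ and $\pi$ are slice regular on $G$. So we can define left $\bH$-linear maps on $M$ by
\[
\kappa(m):=\langle m,1\rangle,\qquad\widehat\pi(m):=\langle m,\pi\rangle.
\]
The map $\kappa$ is locally constant on $\cL$, and $\widehat\pi(s)=z\kappa(s)$ for $s\in\cL_z$. We set
\[
E:=\{m\in M:\ \kappa(m)=1,\ \text{and }um\in\cL_z\text{ for some }u\in\bH^*,\ z\in\bC\}.
\]
For such $m,u,z$ we have $\widehat\pi(m)=u^{-1}zu$. If also $\widehat\pi(m)=u'^{-1}z'u'$, then $a:=u'u^{-1}$ satisfies $az=z'a$. Hence $aF_z\subset F_{z'}$ and $u'm\in\cL_{z'}$. It follows that
\begin{equation}\label{eq-chart}
E^u:=E\cap\widehat\pi^{-1}(\bC_{I_u})\longrightarrow\{s\in\cL:\kappa(s)=u\},\qquad m\mapsto um,
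\end{equation}
is a bijection for every $u\in\bH^*$. We give $E^u$ the topology for which it is a homeomorphism. This topology depends only on the plane $\bC_{I_u}$, since $\bC_{I_u}=\bC_{I_{u'}}$ implies $u'u^{-1}\in\bC\cup\bC j$. A subset of $E$ is declared open if it meets each $E^u$ in an open set.

\begin{prop}
The space $E$ is Hausdorff, and $\widehat\pi:E\to\bH$ is a local homeomorphism for the slice-topology.
\end{prop}

\begin{proof}
The map $\widehat\pi$ is continuous on each $E^u$, hence on $E$. Let $m\in E$. If $\widehat\pi(m)$ is not real, then \eqref{eq-chart} gives a section of $\widehat\pi$ through $m$ over a disc in one slice which avoids $\bR$. Such a disc is slice-open, and its image is open in $E$.

If $x=\widehat\pi(m)$ is real, extend $m\in\cL_x$ to a section $s$ over a disc $B=B(x,r)$. For $u=\alpha+\beta j\in\bH^*$, with $\alpha,\beta\in\bC$, put
\[
\tau(u^{-1}zu):=u^{-1}\big(\alpha\,s|_z+\beta\,s^*|_z\big),\qquad z\in B.
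\]
For fixed $u$, this is the unique section of $E^u$ over $u^{-1}Bu$ through $m$. For real $z$ it equals $s|_z$, whatever $u$ is. So $\tau$ is well defined on the ball $\{q\in\bH:|q-x|<r\}$. It is continuous, and its image meets each $E^u$ in an open set. Thus $\widehat\pi$ is a local homeomorphism.

Points with different projections have disjoint neighborhoods. For two points with the same projection, take the above sections over a common disc or ball. If they agree at some point, they agree on the whole slice through it, because $\cL$ is Hausdorff. Then they agree at the center. Hence $E$ is Hausdorff.
\end{proof}

The map $\iota:G\to E$, $p\mapsto[p]$, is continuous, and $\widehat\pi\circ\iota=\pi$. Let $\widehat G$ be the connected component of $E$ which contains $\iota(G)$. Then $\widehat\cG:=(\widehat G,\widehat\pi,[x_0])$ is a Riemann slice-domain and $\cG\prec\widehat\cG$. For $f\in\SR(G)$, put
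\[
\widehat f(m):=\langle m,f\rangle,\qquad m\in E.
\]
The germ of $u\widehat f$ at $m\in E^u$, in the coordinate $\widehat\pi_u$, is $\Phi_f(um)$. So $\widehat f$ is slice regular, and $\widehat f\circ\iota=f$.

\begin{thm}\label{th-env}
Let $\cG$ be any Riemann slice-domain.

(a). An element $a\in\bH[G]$ satisfies $\langle a,f\rangle=0$ for all $f\in\SR(G)$ if and only if $a\in\cR(G)$.

(b). The space $\SR(G)$ is a Fr\'echet space. For all $f$ in a dense $G_\delta$ subset of it, $\widehat\cG$ is the slice-domain of existence of $f$.

(c). $\widehat\cG$ is the envelope of slice regularity of $\cG$, and it is a slice-domain of regularity.
\end{thm}

\begin{proof}
(a). One direction is in Proposition \ref{pr-iso}. For the other, write $[a]=\sum s_k$ with $s_k\in\cL_{z_k}$ and distinct $z_k$. Then $\sum\phi_f(s_k)(z_k)=\pr\langle a,f\rangle=0$ for all $f$. By Proposition \ref{pr-iso} and Lemma \ref{le-thul}(a), $[a]=0$.

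(b). By Proposition \ref{pr-iso} and Theorem \ref{th-emb}, it is enough to treat $f$ with $\phi_f$ faithful. Let $\cG'=(G',\pi',x_0')$ be an $\{f\}$-extension of $\cG$, with $f=f'\circ\varphi$. Let $A$ be the set of $p'\in G'$ for which there is $m\in E$ over $\pi'(p')$ such that the germ of $\widehat f$ at $m$ and the germ of $f'$ at $p'$ agree, as germs on $\bH$. Since $\phi_f$ is injective, $m$ is unique, and we denote it by $\psi(p')$. The set $A$ is open and contains $\varphi(G)$, the map $\psi$ is continuous, and $\psi\circ\varphi=\iota$.

Let $p'(t)$ be a path in $G'^u$ with $p'(0)\in A$, and put $s:=u\psi(p'(0))\in\cL$. The germs of $\pr(uf')$ along this path continue $\phi_f(s)$ along $\gamma:=\pi'_u\circ p'$. By Theorem \ref{th-emb}, $\gamma$ has a lifting $s(t)$ in $\cL$ with $s(0)=s$. We have $\kappa(s(t))=u$, so $u^{-1}s(t)\in E^u$. By uniqueness of analytic continuation, $\Phi_f(s(t))$ is the germ of $uf'$ at $p'(t)$. Since a slice regular germ is determined by one slice, $p'(t)\in A$.

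Thus $A$ meets each $G'^u$ in a union of components, and so $A=G'$. As $G'$ is connected, $\psi(G')\subset\widehat G$. Hence $\cG'\prec\widehat\cG$.

(c). Fix $f$ as in (b). We have seen that $\widehat\cG$ is an $\SR(G)$-extension of $\cG$. Any $\SR(G)$-extension of $\cG$, and any $\{\widehat f\}$-extension of $\widehat\cG$, is an $\{f\}$-extension of $\cG$. So both claims follow from (b).
\end{proof}

Following \cite{DJRS}, we define the hull of a slice-compact set $K\subset G$ by
\[
\widehat K:=\Big\{p\in G:\ \exists\,C_p\ \text{such that}\ |f(p)|\le C_p\sup_K|f|\ \text{for all }f\in\SR(G)\Big\}.
\]

\begin{thm}\label{th-main}
For a Riemann slice-domain $\cG$, the following statements are equivalent.

(a). $\cG$ is a slice-domain of regularity.

(b). $\cG$ is its own envelope of slice regularity.

(c). $\SR(G)$ separates the points of $G$, and for each slice-compact $K\subset G$ there is $r>0$ such that, for all $u\in\bH^*$ and $p\in\widehat K\cap G^u$, the map $\pi_u$ has a section through $p$ over $B(\pi_u(p),r)$.

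(d). The following two conditions hold.
\begin{itemize}
\item[(L1)] If $p,q\in G$ and $p-q\in\cR(G)$, then $p=q$.
\item[(L2)] Let $up,u_1p_1,\dots,u_np_n$ be terms over $z$ with $up-\sum u_kp_k\in\cR_z$. If all $u_kp_k$ can be transported along a path $\gamma$, then so can $up$.
\end{itemize}
\end{thm}

\begin{proof}
We show that each statement holds if and only if $\iota:G\to\widehat G$ is bijective. Note that $\iota$ is a local homeomorphism.

If (a) or (b) holds, then $\widehat\cG\prec\cG$, because every function extends to $\widehat G$. So $\iota$ is bijective. The converse follows from Theorem \ref{th-env}.

By Theorem \ref{th-env}(a), injectivity of $\iota$ is equivalent to (L1), and also to the separation of points.

Suppose that $\iota$ is bijective. In the situation of (L2), let $p_k(t)$ be the liftings of $u_k^{-1}\gamma u_k$. Applying $\kappa$ gives $\sum u_k=u$. So $u^{-1}\sum[u_kp_k(t)]$ is a lifting of $u^{-1}\gamma u$ in $E^u$ which starts at $[p]$. It stays in $\widehat G=\iota(G)$, and this proves (L2).

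Next, for slice-compact $K$, the map $\phi_f\mapsto\sup_K|f|$ is a continuous seminorm on $\Hom(\cL,\cO)$. Let $r$ be given by Lemma \ref{le-thul}(b). For $p\in\widehat K\cap G^u$ and $w=\pi_u(p)$, we have $|\phi_f([up])(w)|\le|u|\,C_p\sup_K|f|$. Hence $\rho([up])\ge r$. By \eqref{eq-chart} this gives the section required in (c).

Finally, assume (c) or (d). Then $\iota$ is injective. Its image is open, so it remains to show that $\iota(G^u)$ is closed in $E^u$ for each $u$. Let $m$ be in its closure. Write $um=s|_z$, where $s=\sum[u_k\sigma_k]$ is an elementary section over a disc $B(z,2\eta)$. There are points $w\in B(z,\eta)$, arbitrarily close to $z$, such that $s|_w=[up]$ for some $p\in G^u$.

If (d) holds, then $up$ can be transported along the segment $[w,z]$ by (L2). If (c) holds, let $K$ be the union of the images under the $\sigma_k$ of the closure of $B(z,\eta)$. Since $uf(p)=\sum u_kf(\sigma_k(w))$, we have $p\in\widehat K$. So $up$ can again be transported along $[w,z]$, once $|w-z|<r$. In both cases (T) shows that the transport $up'$ satisfies $[up']=s|_z=um$. Thus $m=\iota(p')$.
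\end{proof}

\section{Representation formula over Riemann slice-domains}

In this section, we prove the representation formula without a rank hypothesis, and show that it cannot be improved.

An \emph{$N$-part path} $\gamma=(\gamma_1,\dots,\gamma_N)$ is a sequence of paths in $\bC$ with $\gamma_l(1)=\gamma_{l+1}(0)\in\bR$ for $l<N$. For $K\in\bS^N$, the path $\gamma^K$ in $\bH$ is obtained by replacing $i$ with $K_l$ in $\gamma_l$ and concatenating. We write $\gamma^K\prec\cG$ if it has a lifting $\gamma^K_\cG$ starting at $x_0$. As in \cite{DR1}, $\zeta(K)\in\bH^{2^N}$ is the row vector with entries
\[
(K_NK_{N-1})^{m_N}\cdots(K_2K_1)^{m_2}K_1^{m_1},\qquad m\in\{0,1\}^N.
\]
Since $K_l^2=-1$, it differs by a fixed signed permutation from the vector $\xi(K)$ with entries
\[
\xi_A(K):=K_N^{A_N}\cdots K_1^{A_1},\qquad A\in\{0,1\}^N.
\]
So we may use $\xi$ in place of $\zeta$ in the proofs. If $K'=(K_1,\dots,K_{N-1})$, then $\xi(K)=(\xi(K'),K_N\xi(K'))$, where $\xi=1$ for $N=0$.

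\begin{thm}\label{th-rep}
(Representation Formula) Let $\cG$ be a Riemann slice-domain, and let $\gamma$ be an $N$-part path with $\gamma_1(0)=\pi(x_0)\in\bR$. Let $J_1,\dots,J_n,K\in\bS^N$ and $c_1,\dots,c_n\in\bH$ satisfy
\[
\gamma^{J_k}\prec\cG\quad(k=1,\dots,n),\qquad\zeta(K)=\sum_{k=1}^nc_k\zeta(J_k).
\]
Then $\gamma^K\prec\widehat\cG$, and
\[
\widehat f\big(\gamma^K_{\widehat\cG}(1)\big)=\sum_{k=1}^nc_k\,f\big(\gamma^{J_k}_\cG(1)\big),\qquad\forall\ f\in\SR(G).
\]
In particular, $\gamma^K\prec\cG$ if $\cG$ is a slice-domain of regularity.
\end{thm}

\begin{proof}
We prove by induction on $N$ that $\gamma^K$ lifts to $\widehat G$ with endpoint $\sum c_k[\gamma^{J_k}_\cG(1)]$. For $N=0$ the path is constant and $\sum c_k=1$, so this is clear.

Let $N\ge1$, and let $p_k(t)$ be the last part of $\gamma^{J_k}_\cG$. The hypothesis says that
\[
\xi(K')=\sum c_k\xi(J_k')=-\sum K_Nc_kJ_{k,N}\,\xi(J_k').
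\]
Put $d_k:=\frac12(c_k-K_Nc_kJ_{k,N})$ and $e_k:=c_k-d_k$. Then
\[
\xi(K')=\sum d_k\xi(J_k'),\qquad d_kJ_{k,N}=K_Nd_k,\qquad e_kJ_{k,N}=-K_Ne_k.
\]
We apply the induction hypothesis with the coefficients $c_k$ and with the coefficients $d_k$. It shows that the first $N-1$ parts of $\gamma^K$ lift with endpoint $\sum d_k[p_k(0)]$, and that $\sum e_k[p_k(0)]=0$.

Choose $u$ with $I_u=K_N$. Each of $a=ud_k$ and $a=jue_k$ satisfies $aJ_{k,N}=ia$. So $ap_k(t)$ is zero or a term over $\gamma_N(t)$. By (T), $\sum[jue_kp_k(1)]=0$, that is, $\sum e_k[p_k(1)]=0$. Also $\sum d_k=1$, so $u^{-1}\sum[ud_kp_k(t)]$ is a path in $E^u$. It lifts the last part of $\gamma^K$ and ends at $\sum d_k[p_k(1)]=\sum c_k[p_k(1)]$.
\end{proof}

\begin{rmk}
If $n=2^N$ and $\mathcal M(J)$ is invertible, the hypothesis holds for every $K$ with $(c_1,\dots,c_n)=\zeta(K)\mathcal M(J)^{-1}$. This gives \eqref{eq-old}, as in \cite{DR1,DR2}.
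\end{rmk}

By Theorem \ref{th-rep}, on a slice-domain of regularity the set of $K$ with $\gamma^K\prec\cG$ has the form $\zeta^{-1}(W)$ for a left subspace $W\subset\bH^{2^N}$. Every such set occurs.

\begin{prop}\label{pr-sharp}
Let $\gamma_l$ be the upper semicircle from $2l-2$ to $2l$, and let $\gamma=(\gamma_1,\dots,\gamma_N)$. For every left subspace $W\subset\bH^{2^N}$ there is a slice-domain of regularity $\cG$ with $\pi(x_0)=0$ such that
\[
\gamma^K\prec\cG\quad\Longleftrightarrow\quad\zeta(K)\in W.
\]
\end{prop}

\begin{proof}
Choose column vectors $w_n=(w_{A,n})_A$, $n=1,\dots,d$, such that $\zeta(K)\in W$ if and only if $\xi(K)w_n=0$ for all $n$. Put $b:=2N$ and $g_A(x):=\prod_l|x-2l+1|^{A_l/2}$. The function $g_A$ is real analytic and nonzero at $b$. So we can choose $c_{A,n}\in\bH$ such that
\[
h_A(x):=g_A(x)\sum_{n=1}^d(x-b)^{-n}c_{A,n}
\]
has principal part $(-1)^{A_1+\dots+A_N}\sum_n(x-b)^{-n}w_{A,n}$ at $b$. The Taylor series of $\sum_Ah_A$ at $0$ defines a slice regular germ $f$. Let $\cG$ be the component of $f$ in the sheaf of slice regular germs on $\bH$. It is a slice-domain of regularity, and $\gamma^K\prec\cG$ if and only if $f$ can be continued along $\gamma^K$.

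Along $\gamma_l$, the germ $|x-2l+1|^{1/2}$ continues to $-i|x-2l+1|^{1/2}$, and the other square roots continue to themselves. So $f$ can be continued along $\gamma^K$ up to the endpoint, which is the only point where $\gamma$ meets $b$. Near $b$, the continuation is the holomorphic extension in $\bC_{K_N}$ of
\[
\sum_A(-K_N)^{A_N}\cdots(-K_1)^{A_1}h_A(x).
\]
Its principal part is $\sum_n(x-b)^{-n}\xi(K)w_n$. If this is nonzero, there is a pole. Otherwise we get a power series centered at the real point $b$, which is a slice regular germ.
\end{proof}

\begin{rmk}
The vectors $\xi(K)$ span $\bH^{2^N}$, as one sees by induction from the sum and difference of $\xi(K',i)$ and $\xi(K',-i)$. So for the path of Proposition \ref{pr-sharp}, the liftability of $\gamma^{J_1},\dots,\gamma^{J_n}$ forces that of all $\gamma^K$ exactly when the $\zeta(J_k)$ span $\bH^{2^N}$. In particular, the number $2^N$ in \eqref{eq-old} cannot be lowered.
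\end{rmk}

\section{A counterexample to the converse of the representation formula}

In this section, we show that condition (L2) cannot be replaced by the lifting property of Theorem \ref{th-rep}, nor by its restriction to relations of bounded length.

Fix $n\ge3$. Indices are taken in $\{1,\dots,n\}$, with $n+1$ read as $1$. Put
\[
U^\pm:=\{z:\pm\operatorname{Im}z>1\},\qquad T_k:=\{z:|\operatorname{Re}z-3k|<1\},\qquad D_k:=U^+\cup U^-\cup T_k,
\]
\[
\Omega_k:=\{u^{-1}zu:z\in D_k,\ u\in\bH^*\},\qquad a_k:=1+kj.
\]
The units $I_{a_1},\dots,I_{a_n}$ and $I_j=-i$ are distinct. In the disjoint union of the $\Omega_k$, identify the half-plane $a_{k+1}^{-1}U^+a_{k+1}$ of $\Omega_k$ with the same half-plane of $\Omega_{k+1}$, for each $k$. The resulting space $Y$ is Hausdorff, since the strips $T_k$ are disjoint. So it is a Riemann slice-domain.

Let $y_k$ be the point $-2i$ of $\Omega_k$. Let $G'$ be obtained from $Y$ by removing all points over the sphere $2\bS$ except $y_1,\dots,y_n$, and put $G:=G'\setminus\{y_n\}$. Both sets are open and connected.

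\begin{exa}\label{ex-poly}
The Riemann slice-domain $G$ is not a slice-domain of regularity, but it has the following properties.

(a). It satisfies (L1), and it satisfies (L2) whenever there are at most $n-2$ terms $u_kp_k$.

(b). For every base point in $G_\bR$ and every $N$-part path $\gamma$ starting at its projection, $\gamma^K$ lifts to $G$ whenever $\zeta(K)$ is in the left span of vectors $\zeta(J)$ such that $\gamma^J$ lifts to $G$.
\end{exa}

\begin{proof}
Put $b_k:=a_k-a_{k+1}$, a nonzero real multiple of $j$. For $z\in U^+\setminus\{2i\}$, let $p_k$ and $q_k$ be the points $j^{-1}zj$ and $a_k^{-1}za_k$ of $\Omega_k$. At the real point $x_k=3k$ of $\Omega_k$ we have $b_kx_k-a_kx_k+a_{k+1}x_k=0$. Transport along a path in $D_k\setminus\{\pm2i\}$ gives
\[
b_kp_k-a_kq_k+a_{k+1}q_{k+1}\in\cR_z.
\]
Summing over $k$, we get $\sum_kb_kp_k\in\cR_z$. The terms with $k<n$ can be transported along the segment $[z,2i]$, and the last one cannot. So (L2) fails for $G$.

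(a). For each $k$, take the constant sheaf $\bH$ on $D_k$, extended by zero to $\bC$. Let $\cK$ be the quotient of the direct sum of these sheaves in which the element $a_{k+1}$ of the $k$-th and $(k+1)$-th summands is identified over $U^+$, and the element $ja_{k+1}$ over $U^-$. Over $U^+$, the sheaf $\cK$ is constant with basis $\alpha_1,\dots,\alpha_n$, where $\alpha_k$ is the class of $a_k$. The $k$-th summand embeds there as $V_k=\bC\alpha_k\oplus\bC\alpha_{k+1}$. The same holds over $U^-$, and elsewhere at most one summand is nonzero. Hence $\cK$ is Hausdorff, and the nonzero elements of the summands form an open and closed subset $\cK^0$ of $\cK$.

For a term $up$ of $Y$ with $p\in\Omega_k$, let $\theta(up)$ be the class of $u$ in the $k$-th summand. This is a bijection from the set of terms of $Y$ onto $\cK^0$, under which transports correspond to liftings of paths. It extends linearly to the spaces $F_z$, and its kernels satisfy (T). So $\theta$ annihilates the relations of $G$ and of $G'$. In particular both satisfy (L1).

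Consider the situation of (L2) in $G$ or $G'$, with $m$ terms $u_\nu p_\nu$. The path $\sum_\nu\theta(u_\nu p_\nu(t))$ starts at $\theta(up)$ and stays in $\cK^0$. So $u^{-1}\gamma u$ has a lifting $p(t)$ in $Y$, and
\[
\theta(up(t))=\sum_\nu\theta(u_\nu p_\nu(t)).
\]
This lifting can meet a removed point only if $\gamma(t)=\pm2i$. After multiplication by $j$ we may assume $\gamma(t)=2i$. The terms over $2i$ at $y_k$ are mapped onto the nonzero multiples of $\beta_k:=\alpha_k-\alpha_{k+1}$. Therefore $\theta(up(t))$ is a combination of at most $m$ of the $\beta_k$, and its coordinates have sum zero. As it lies in some $V_l$, it is a multiple of $\beta_l$. So $p(t)=y_l\in G'$. Thus $G'$ satisfies (L2), and it is a slice-domain of regularity by Theorem \ref{th-main}.

In the case of $G$, only $\beta_1,\dots,\beta_{n-1}$ occur in the combination. They are independent, and their sum is $-\beta_n$. So $l=n$ requires $m\ge n-1$. This proves (a).

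(b). By Theorem \ref{th-rep}, $\gamma^K$ lifts to $G'$. Suppose that the lifting is at $y_n$ at time $t$, and let $t'<t$ be the last earlier time at which $\gamma$ is real. The component of $G'\setminus G'_\bR$ which contains $y_k$ lies in $\Omega_k$ and in no other $\Omega_l$, so it reaches the real axis only over $T_k$. Hence $\gamma(t')\in T_n$. On the other hand, some $\gamma^J$ lifts to $G$, since $\zeta(K)\neq0$. At time $t$ its lifting is at some $y_k$ with $k<n$, so $\gamma(t')\in T_k$. This is a contradiction.
\end{proof}

\end{document}
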